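\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[mathscr]{euscript}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\ms}[1]{{\mathscr #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\bb}[1]{{\mathbb #1}}

\renewcommand{\Cap}{{\rm cap}}

\begin{document}

\title[Tunneling of Markov chains through local times]{Tunneling of
  continuous time Markov chains, a short proof through local times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Metastability, Tunneling, Markov processes, Local times.}

\begin{abstract}
  Beltr\'an and Landim showed that three conditions on mean jump
  rates, capacities and the stationary measure imply the tunneling
  behavior of a sequence of Markov chains, reversible or not. We
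  derive their theorem, with explicit error bounds, from one
  elementary estimate: the expected local times at two states differ
  by at most the inverse of the capacity between these states.
\end{abstract}

\maketitle

\section{Introduction}

A metastable Markov chain spends most of its time in a few wells, and
loses its memory in each of them before it moves to another one. In
the wake of the pathwise \cite{cgov} and the potential theoretic
\cite{begk} approaches, Beltr\'an and Landim \cite{bl1} formulated
this picture as a limit theorem for the label of the well being
visited. They gave sufficient conditions in terms of capacities, first
for reversible chains and then, in \cite[Theorem 2.1]{bl2}, for
nonreversible ones.

The proof in \cite{bl2} has several layers. Occupation times are
expressed through equilibrium potentials of the adjoint process. The
theory of valleys of \cite{bl1} is applied to the process and to its
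adjoint, in order to compare the capacity of a well with the capacity
of its points. The convergence is then imported from \cite{bl1}, and
the time spent outside the wells is estimated by splitting the path at
its successive visits to the wells. The method, which identifies the
limit through a martingale problem, is reviewed in \cite{l}.

A later approach, due to Landim, Marcondes and Seo \cite{lms} and
extended in \cite{kl}, characterizes metastability by the solutions of
resolvent equations. For finite state spaces, \cite[Theorem 2.8]{lms}
shows that under the conditions of \cite{bl2} these solutions are
asymptotically constant on the wells, and it identifies the limiting
equation at those wells whose measure dominates the measure of the
transition region. To reach the metastable behavior, this result has
to be combined with the characterization theorem of that article.

We present here a direct proof of \cite[Theorem 2.1]{bl2} in its full
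generality. It has a single ingredient, Lemma \ref{lt}. Let $u(a)$ be
the expected time spent at the state $a$ before some stopping time,
divided by the stationary weight of $a$. Then $u$ is largest at the
starting point, and
\[
u(a) \;\le\; u(b) \;+\; \frac 1{\Cap(a,b)}\;\cdot
\]
This follows from Dynkin's formula applied to one function. Each of
the three properties which define tunneling is obtained from it by one
choice of the stopping time. In particular, the probabilities of the
wells solve the forward equation of the limiting chain up to a small
error. The argument involves no adjoint process, no valleys, no
martingale problem and no resolvent equation. Apart from basic facts
on Markov chains, recalled in Section \ref{sec4}, it uses only
Gronwall's inequality and Aldous' tightness criterion.

Lemma \ref{lt} is classical in substance. It is a discrete form of
Tanaka's formula, and it can also be deduced from the occupation time
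identities of \cite{p}, \cite{lw} and \cite[Section 2.2]{af}. Finer
estimates for the local times of reversible chains in the resistance
metric are given in \cite{c}. The idea of replacing the exit rates by
their averages over the wells is the local ergodicity of
\cite[Corollary 6.5]{bl1}, the closest ancestor of our argument. The
passage from uniform convergence of marginals to convergence of paths
follows a standard pattern, cf.\ \cite[Theorem 4.2.11]{ek}. Our
contribution is the observation that the pointwise bound on $u$ yields
the whole theorem.

\section{Notation and Results}

For each $N\ge 1$, let $\{\eta^N_t : t\ge 0\}$ be an irreducible,
positive recurrent, continuous time Markov chain on a countable set
$E_N$. We write $R_N(\eta,\xi)$ for its jump rates,
$\lambda_N(\eta)<\infty$ for its holding rates, $\mu_N$ for its
stationary probability measure, and $\mb P_\eta$, $\mb E_\eta$ for the
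law and the expectation when it starts from $\eta$. Stopping times
refer to the right-continuous natural filtration.

Let $H_A$ be the first time $t\ge 0$ at which the chain is in $A$, and
let $H^+_A$ be the first such time from the first jump on. The
capacity between two disjoint sets is
\begin{equation}
\label{cap}
\Cap_N(A,B) \;=\; \sum_{\eta\in A} \mu_N(\eta)\, \lambda_N(\eta)\,
\mb P_\eta\big[ H_B < H^+_A \big]\;.
\end{equation}
Braces around singletons are omitted.

Let $S=\{1,\dots,\kappa\}$, $\kappa\ge 2$. The wells are disjoint
nonempty subsets $\ms E^x_N$ of $E_N$, $x\in S$, and we set
\[
\ms E_N \;=\; \bigcup_{x\in S} \ms E^x_N\;, \qquad
\breve{\ms E}^x_N \;=\; \ms E_N\setminus \ms E^x_N\;, \qquad
\Delta_N \;=\; E_N\setminus \ms E_N\;.
\]
Deleting from the path the time spent in $\Delta_N$ produces the trace
process
\[
\eta^{\ms E}_t \;=\; \eta^N_{\mc S_t}\;, \qquad
\mc S_t \;=\; \sup\Big\{ s\ge 0 : \int_0^s
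\mb 1\{\eta^N_v\in \ms E_N\}\, dv \le t \Big\}\;.
\]
It is a Markov chain on $\ms E_N$. Denote by $R^{\ms E}_N(\eta,A)$ the
rate at which it jumps from $\eta$ to a set $A\not\ni\eta$, and define
the mean jump rates by
\[
r_N(x,y) \;=\; \frac 1{\mu_N(\ms E^x_N)} \sum_{\eta\in \ms E^x_N}
\mu_N(\eta)\, R^{\ms E}_N(\eta, \ms E^y_N)\;, \qquad x\neq y\;.
\]

Fix a time scale $\theta_N>0$, and let $Y^N_t\in S$ be the label of
the well which contains $\eta^{\ms E}_{t\theta_N}$. Given states
$\zeta^N_x\in\ms E^x_N$ and rates $r(x,y)$ on $S$, tunneling
\cite{bl1} means that the following properties hold for every
$x\in S$.

\begin{itemize}
\item[({\bf M1})] $\displaystyle \lim_{N\to\infty}\,
  \inf_{\eta\in\ms E^x_N} \mb P_\eta\big[ H_{\zeta^N_x} <
  H_{\breve{\ms E}^x_N}\big] = 1$.

\item[({\bf M2})] For every sequence $\eta^N\in\ms E^x_N$, the law of
  $Y^N$ under $\mb P_{\eta^N}$ converges, in the Skorohod topology of
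  $D(\bb R_+,S)$, to the law of the Markov chain with rates $r$
  started from $x$.

\item[({\bf M3})] For every $t>0$, $\displaystyle \lim_{N\to\infty}\,
  \sup_{\eta\in\ms E^x_N} \mb E_\eta\Big[ \int_0^t
  \mb 1\{\eta^N_{s\theta_N}\in\Delta_N\}\, ds \Big] = 0$.
\end{itemize}

For a state $\xi^N_x\in\ms E^x_N$, let $\Cap_N(\xi^N_x)$ be the
infimum of $\Cap_N(\eta,\xi^N_x)$ over
$\eta\in\ms E^x_N\setminus\{\xi^N_x\}$, with
$\inf\varnothing=\infty$.

\begin{theorem}[Beltr\'an and Landim]
\label{main}
Assume that the limits
\begin{equation*}
\tag*{\bf (H0)}
r(x,y) \;=\; \lim_{N\to\infty} \theta_N\, r_N(x,y)\;, \qquad
x\neq y\in S\;,
\end{equation*}
exist in $\bb R_+$, and that there are states $\xi^N_x\in\ms E^x_N$
for which
\begin{equation*}
\tag*{\bf (H1)}
\varepsilon_N \;:=\; \sum_{x\in S}
\frac{\Cap_N(\ms E^x_N,\breve{\ms E}^x_N)}{\Cap_N(\xi^N_x)}
\;\longrightarrow\; 0\;.
\end{equation*}
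Then {\rm ({\bf M1})} and {\rm ({\bf M2})} hold for all $x\in S$,
whatever the choice of $\zeta^N_x\in\ms E^x_N$. Moreover,
{\rm ({\bf M3})} holds at each $x$ which is not absorbing for the
rates $r$ and satisfies
\begin{equation*}
\tag*{\bf (H2)}
\lim_{N\to\infty} \frac{\mu_N(\Delta_N)}{\mu_N(\ms E^x_N)} \;=\; 0\;.
\end{equation*}
In particular, if {\rm ({\bf H2})} holds at the non-absorbing states
and {\rm ({\bf M3})} at the absorbing ones, then {\rm ({\bf M3})}
holds at all states.
\end{theorem}

This statement contains \cite[Theorem 2.1]{bl2}. We do not need the
integrability of $\lambda_N$ assumed there, and ({\bf M3}) at a
non-absorbing state requires no information on ({\bf H2}) or
({\bf M3}) at the other states.

The theorem is a consequence of three bounds valid at fixed $N$. Let
$Q_N$ be the generator on $S$ with off-diagonal entries
$Q_N(x,y)=\theta_N r_N(x,y)$. Set $q_N(x) = -Q_N(x,x)$, which is
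positive by irreducibility, and $q_N=\max_x q_N(x)$.

\begin{proposition}
\label{bounds}
Suppose that $\varepsilon_N$ and $q_N$ are finite. For all $x\in S$,
$\eta,\zeta\in\ms E^x_N$ and $t\ge 0$,
\begin{gather}
\label{b1}
\mb P_\eta\big[ H_{\breve{\ms E}^x_N} < H_\zeta \big]
\;\le\; 2\,\varepsilon_N\;, \\
\label{b2}
\sum_{y\in S} \big|\, \mb P_\eta[Y^N_t=y] - e^{tQ_N}(x,y) \,\big|
\;\le\; 4\,\varepsilon_N\, e^{2 q_N t}\;, \\
\label{b3}
\mb E_\eta\Big[ \int_0^t \mb 1\{\eta^N_{s\theta_N}\in\Delta_N\}\, ds \Big]
\;\le\; \frac{\mu_N(\Delta_N)}{\mu_N(\ms E^x_N)}\,
\Big( t + \frac{2\,\varepsilon_N}{q_N(x)} \Big)\;.
\end{gather}
\end{proposition}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Proposition \ref{bounds}]
We drop the index $N$, except in the symbols $r_N$, $Q_N$, $q_N$. Fix
the starting point $\eta\in\ms E^x$. For a stopping time $\tau$, let
\[
u(a) \;=\; \frac 1{\mu(a)}\, \mb E_\eta\Big[ \int_0^\tau
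\mb 1\{\eta_s=a\}\, ds\Big]\;, \qquad a\in E\;.
\]
Set $\omega_z = 2/\Cap(\xi_z)$, $z\in S$. Applying Lemma \ref{lt}
below to the pairs $(a,\xi_z)$ and $(\xi_z,b)$, we get
\begin{equation}
\label{osc}
u(a) \;\le\; u(b) + \omega_z \qquad \text{for all } a,b\in\ms E^z\;.
\end{equation}
By the formula \eqref{trace} for the rates of the trace process,
$\Cap(\ms E^z,\breve{\ms E}^z) = \mu(\ms E^z) \sum_{y\neq z}
r_N(z,y)$. The definition of $\varepsilon$ therefore reads
\begin{equation}
\label{eps}
\sum_{z\in S} \sum_{y\neq z} \omega_z\, \mu(\ms E^z)\, r_N(z,y)
\;=\; 2\,\varepsilon\;.
\end{equation}

Suppose that $\tau$ is either $H_\zeta$ or $\mc S_{t\theta}$, and let
$\sigma$ be the corresponding stopping time of the trace process, that
is, its hitting time of $\zeta$ or the constant $t\theta$. The time
spent at $a\in\ms E$ by the trace before $\sigma$ equals the time
spent at $a$ by the original chain before $\tau$. Hence, by
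\eqref{levy}, the expected number $J(z,y)$ of jumps of the trace from
$\ms E^z$ to $\ms E^y$ during $(0,\sigma]$ is
\begin{equation}
\label{jumps}
J(z,y) \;=\; \sum_{a\in\ms E^z} u(a)\, \mu(a)\, R^{\ms E}(a,\ms E^y)\;,
\qquad z\neq y\;.
\end{equation}

\smallskip\noindent{\it Proof of \eqref{b1}.}
Take $\tau=H_\zeta$. Then $u(\zeta)=0$, so that $u\le\omega_x$ on
$\ms E^x$ by \eqref{osc}. If $H_{\breve{\ms E}^x}<H_\zeta$, the trace
jumps out of $\ms E^x$ before time $\sigma$. By \eqref{jumps} and
\eqref{eps},
\[
\mb P_\eta\big[ H_{\breve{\ms E}^x} < H_\zeta \big]
\;\le\; \sum_{y\neq x} J(x,y)
\;\le\; \sum_{y\neq x} \omega_x\, \mu(\ms E^x)\, r_N(x,y)
\;\le\; 2\,\varepsilon\;.
\]

\smallskip\noindent{\it Proof of \eqref{b2}.}
Take $\tau=\mc S_{t\theta}$, and let $p(s)$ be the row vector with
entries $p_z(s)=\mb P_\eta[Y_s=z]$. The $\mu$-average of $u$ over
$\ms E^z$ is $\theta\,\mu(\ms E^z)^{-1}\int_0^t p_z(s)\,ds$. By
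\eqref{osc}, on $\ms E^z$ the function $u$ is within $\omega_z$ of
this average. Replacing $u$ by its average in \eqref{jumps} gives
\begin{equation}
\label{flux}
\Big|\, J(z,y) - Q_N(z,y) \int_0^t p_z(s)\, ds \,\Big|
\;\le\; \omega_z\, \mu(\ms E^z)\, r_N(z,y)\;.
\end{equation}
In particular, $J(z,y)$ is finite. Counting the entrances into a well
and the exits from it, we have
\[
p_y(t)-p_y(0) \;=\; \sum_{z\neq y} \big\{ J(z,y)-J(y,z) \big\}\;,
\qquad y\in S\;.
\]
Each $J(z,y)$ appears in exactly two of these identities. Thus, by
\eqref{flux} and \eqref{eps},
\[
\Big\Vert\, p(t) - p(0) - \int_0^t p(s)\, Q_N\, ds \,\Big\Vert_1
\;\le\; 4\,\varepsilon \qquad \text{for all } t\ge 0\;.
\]
The vector $p(0)e^{tQ_N}$ solves this integral equation without error,
and $\Vert vQ_N\Vert_1\le 2q_N\Vert v\Vert_1$ for every row vector
$v$. Hence $d(t)=\Vert p(t)-p(0)e^{tQ_N}\Vert_1$ satisfies
$d(t)\le 4\varepsilon + 2q_N\int_0^t d(s)\,ds$, and Gronwall's
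inequality gives \eqref{b2}.

\smallskip\noindent{\it Proof of \eqref{b3}.}
Take $\tau=t\theta$. As $\sum_{a\in E}\mu(a)u(a)=t\theta$, the
$\mu$-average of $u$ over $\ms E^x$ is at most $t\theta/\mu(\ms E^x)$.
By Lemma \ref{lt}, $u$ is largest at $\eta$. Together with
\eqref{osc}, this shows that
$u\le t\theta/\mu(\ms E^x)+\omega_x$ on all of $E$. The left hand side
of \eqref{b3} is therefore
\[
\frac 1\theta \sum_{a\in\Delta} \mu(a)\, u(a)
\;\le\; \frac{\mu(\Delta)}{\mu(\ms E^x)}
\Big( t + \frac{\omega_x\, \mu(\ms E^x)}{\theta} \Big)\;.
\]
Finally, $\omega_x\,\mu(\ms E^x)\, q_N(x)/\theta\le 2\varepsilon$ by
\eqref{eps}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By ({\bf H0}), $Q_N$ converges to the generator $Q$ of the chain with
rates $r$, and by ({\bf H1}), $\varepsilon_N\to 0$. Property
({\bf M1}) follows from \eqref{b1}. If $x$ is not absorbing, $q_N(x)$
has a positive limit, and ({\bf M3}) at $x$ follows from \eqref{b3}
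and ({\bf H2}).

It remains to prove ({\bf M2}). By \eqref{b2}, for every $T>0$,
\[
\alpha_N(T) \;:=\; \sup_{t\le T}\, \max_{z,y\in S}\,
\sup_{\eta\in\ms E^z_N}
\big|\, \mb P_\eta[Y^N_t=y] - e^{tQ}(z,y) \,\big|
\;\longrightarrow\; 0\;.
\]
Fix $\eta^N\in\ms E^x_N$, times $0=t_0<t_1<\dots<t_k\le T$, and labels
$y_0=x,y_1,\dots,y_k$. By the Markov property of the trace process and
by induction on $k$,
\[
\Big|\, \mb P_{\eta^N}\big[ Y^N_{t_1}=y_1,\dots,Y^N_{t_k}=y_k \big]
- \prod_{i=1}^k e^{(t_i-t_{i-1})Q}(y_{i-1},y_i) \,\Big|
\;\le\; k\,\alpha_N(T)\;.
\]
Thus the finite-dimensional distributions converge to those of the
chain with rates $r$ started from $x$.

Since $S$ is finite, Aldous' criterion \cite{a},
\cite[Theorem 16.10]{b}, states that the laws of $Y^N$ are tight
provided that
\[
\lim_{\delta\to 0}\, \limsup_{N\to\infty}\, \sup_{\sigma}\,
\sup_{0\le h\le\delta}\,
\mb P_{\eta^N}\big[ Y^N_{\sigma+h}\neq Y^N_\sigma \big] \;=\; 0\;,
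\]
where $\sigma$ runs over the bounded stopping times of $Y^N$. By the
strong Markov property of the trace process, for $h\le 1$ this
probability is at most $\alpha_N(1)+\max_z\{1-e^{hQ}(z,z)\}$, so the
criterion is met. Tightness and convergence of the finite-dimensional
distributions give ({\bf M2}).
\end{proof}

\section{Local times of positive recurrent processes}
\label{sec4}

In this section $\{\eta_t : t\ge 0\}$ is a single irreducible,
positive recurrent chain on a countable set $E$, with rates $R$,
holding rates $\lambda$, stationary probability measure $\mu$ and
generator $(Lh)(a)=\sum_{b\neq a} R(a,b)\{h(b)-h(a)\}$. We first
recall three standard facts, for which \cite{br} and
\cite[Section 6]{bl1} may be consulted.

The trace on a nonempty set $F$ waits at $a$ for an exponential time
of parameter $\lambda(a)$, and then moves to the next state of $F$
visited by the chain, which may be $a$ itself. It is therefore a
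recurrent Markov chain, with rates
\begin{equation}
\label{trace}
R^F(a,B) \;=\; \lambda(a)\, \mb P_a\big[ H^+_F = H_B \big]\;,
\qquad a\in F\;,\;\; B\subset F\setminus\{a\}\;.
\end{equation}

On the clock which measures the time spent at $a$, the jumps from $a$
to $b$ form a Poisson process of rate $R(a,b)$. This gives L\'evy's
formula, valid for any nonexplosive chain and in particular for a
trace: for every stopping time $\sigma$,
\begin{equation}
\label{levy}
\mb E_\eta\big[ \#\{ 0<s\le\sigma : \eta_{s-}=a\,,\ \eta_s=b\} \big]
\;=\; R(a,b)\, \mb E_\eta\Big[ \int_0^\sigma \mb 1\{\eta_s=a\}\, ds \Big]\;.
\end{equation}

Finally, if $h$ and $Lh$ are bounded, then
$h(\eta_t)-\int_0^t (Lh)(\eta_s)\,ds$ is a local martingale, localized
by the jump times. It is bounded on bounded time intervals, and hence
a martingale. This is Dynkin's formula.

\begin{lemma}
\label{lt}
Fix $\eta\in E$ and a stopping time $\tau$, and let
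\[
u(a) \;=\; \frac 1{\mu(a)}\, \mb E_\eta\Big[ \int_0^\tau
\mb 1\{\eta_s=a\}\, ds\Big] \;\in\; [0,\infty]\;.
\]
For all states $a\neq b$, we have $\Cap(a,b)=\Cap(b,a)>0$ and
\[
u(a) \;\le\; u(b) + \frac 1{\Cap(a,b)}\;\cdot
\]
Moreover, $u(b)\le u(\eta)$ for all $b\in E$.
\end{lemma}

\begin{proof}
Replacing $\tau$ by $\tau\wedge n$ and using monotone convergence, we
may assume that $\tau$ is bounded. Let
$h(\zeta)=\mb P_\zeta[H_b<H_a]$, so that $0\le h\le 1$, $h(a)=0$,
$h(b)=1$ and, by recurrence, $1-h(\zeta)=\mb P_\zeta[H_a<H_b]$.
Conditioning on the first jump shows that $Lh$ vanishes outside
$\{a,b\}$ and, in view of \eqref{cap}, that
\[
\mu(a)\,(Lh)(a) \;=\; \Cap(a,b)\;, \qquad
\mu(b)\,(Lh)(b) \;=\; -\,\Cap(b,a)\;.
\]
Dynkin's formula then gives
\begin{equation}
\label{tanaka}
\mb E_\eta[h(\eta_\tau)] - h(\eta)
\;=\; \Cap(a,b)\, u(a) \;-\; \Cap(b,a)\, u(b)\;.
\end{equation}
Apply this identity with $\tau=1$ and average over $\eta$ with respect
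to $\mu$. By stationarity, the left hand side averages to $0$, while
$u(a)$ and $u(b)$ both average to $1$. Hence $\Cap(a,b)=\Cap(b,a)$,
and this number is positive by irreducibility.

For the given $\tau$, the right hand side of \eqref{tanaka} is thus
$\Cap(a,b)\{u(a)-u(b)\}$. The left hand side is at most $1$, which
proves the first inequality. If $a=\eta$, the left hand side is
nonnegative because $h(\eta)=0$, which proves the second.
\end{proof}

\end{document}
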